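\documentclass[a4paper,10pt,notitlepage]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Non-Hermitian random matrices and quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limiting distribution of the complex eigenvalues of a chain of $n$ spins with free ends and independent random non-Hermitian nearest-neighbour interactions. After centring and division by $\sqrt n$, the density of states of a single sample converges in probability to a Gaussian measure on the complex plane. The couplings may be real or complex and need not be centred, provided that weak bonds are not too rare. Random local Lindbladians and Markov generators are included. For bonds with uniformly random phases the theorem holds in every dimension. For the complex Gaussian qubit chain, the limiting variance is shown to be strictly smaller than the value suggested by the matrix moments. No estimate of small singular values is needed.

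\medskip
{\footnotesize\noindent AMS subject classification numbers: 60B20, 60F05, 81Q12, 82B44\\
Keywords: non-Hermitian random matrices, spin chains, Lindbladians, density of states, subharmonic functions}
\end{abstract}

\section{Introduction}
The spectral theory of non-Hermitian random matrices began with Ginibre \cite{Ginibre}, whose ensembles have eigenvalues spread uniformly over a disc. This circular law is now known for all matrices with independent, identically distributed entries of finite variance \cite{Girko,Bai,TaoVu}. Such matrices couple every pair of basis states, and so carry no information about the spatial structure of a physical system.

Many non-Hermitian matrices in physics do have such a structure. The Lindbladian of an open spin chain, the generator of an exclusion process and the effective Hamiltonian of a system with losses are all sums of local terms acting on a tensor product. Their complex spectra have been studied numerically in connection with dissipative quantum chaos and localisation \cite{AKMP,SRP,HKU}. It has also been observed that locality changes the overall shape of the spectrum of a random Lindbladian \cite{Denisov,WPL}. The first mathematical question about these matrices is the analogue of the circular law: does the density of states have a limit as the chain grows, and what is it?

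For Hermitian chains the limit is Gaussian. This was proved by Hartmann, Mahler and Hess \cite{HMH} for the energy distribution in product states, and by Keating, Linden and Wells for random chains \cite{KLW} and for fixed Hamiltonians \cite{KLW2}. Erd\H{o}s and Schr\"oder \cite{ES} treated general graphs and hypergraphs. The idea in \cite{KLW} is to split the Hamiltonian into commuting parts, treat these as independent classical random variables, and bound the error by commutators in the normalised Hilbert--Schmidt norm.

That error bound is of no use for a non-normal matrix, whose spectrum can be changed completely by a perturbation of small norm. The standard remedy is Girko's Hermitisation, which needs lower bounds on small singular values; see \cite{BC}. Here the matrix has exponentially many rows and only $O(n)$ random parameters, and the usual bounds do not apply. Adding a small full Ginibre matrix regularises the problem \cite{Sniady}, but destroys locality. Limit theorems are available for one-particle chains \cite{GK}, and quadratic many-body models reduce to one-particle problems \cite{Prosen}. We know of no earlier limit theorem for the eigenvalues of a generic interacting non-normal chain.

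Our purpose is to supply one. We prove that the density of states of a random non-Hermitian chain with free ends converges to a two-dimensional Gaussian, under a mild condition on the bonds. The condition is met, for example, by any translation-invariant chain once its bond strengths are modulated by arbitrarily weak Gaussian noise. The variance of the limit cannot be read off from the Hilbert--Schmidt norm, as it can in the Hermitian case. For the complex version of the ensemble of \cite{KLW} the norm suggests the value $1$, and we show that the true value lies between $1/6$ and $0.973$.

We keep the idea of \cite{KLW}, cutting the chain into commuting pieces, and replace the commutator bound by a one-sided inequality. Up to a small error, cutting can only decrease the mean of a convex function of the eigenvalues. This forces the variance per site to converge, and the one-sided inequality then becomes an equality. The inequality comes from subharmonicity. The subharmonicity of spectral functions goes back to Vesentini \cite{Vesentini}, and its use for lower bounds, by moving a complex parameter to zero, to Herman \cite{Herman}. For real couplings we combine it with the orthogonal decomposition of a function of independent variables \cite{EfronStein} and the two-constants theorem \cite{Ransford}.

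Section \ref{model} defines the ensembles. Section \ref{results} proves the central limit theorem for complex Gaussian couplings. It is extended to general couplings in Section \ref{uni}, to lattices in Section \ref{geo} and to dissipative generators in Section \ref{lind}. The variance is estimated in Section \ref{var}. Section \ref{dis} shows by examples that the boundary condition and the randomness both matter, and lists some open questions. Three auxiliary lemmas are proved in the appendices.

\section{The basic ensemble}\label{model}
Write $\sigma_j^{(a)}$, $a=1,2,3$, for the Pauli matrices acting on the $j$th of $n$ qubits. The basic ensemble is
\begin{equation}\label{basic}
H_n=\sum_{j=1}^{n-1}\sum_{a,b=1}^3\alpha_{a,b,j}\,\sigma_j^{(a)}\sigma_{j+1}^{(b)},
\end{equation}
where the $\alpha_{a,b,j}$ are independent centred complex Gaussian variables with $\E\alpha^2=0$ and $\E|\alpha|^2=\frac19$. Apart from normalisation, it differs from the ensemble of \cite{KLW} in having complex couplings and free ends.

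It is a special case of
\begin{equation}\label{general}
H_n=\sum_{j=1}^nF_j+\sum_{j=1}^{n-1}B_j\qquad\text{on }(\C^q)^{\otimes n},
\end{equation}
where $F_j$ acts on site $j$ and the bond $B_j$ acts on sites $j$ and $j+1$. Throughout, the $F_j$ are copies of a random $q\times q$ matrix $F$, the $B_j$ are copies of a random $q^2\times q^2$ matrix $B$, all copies are independent, and
\begin{equation}\label{mom}
\E\|F\|^4+\E\|B\|^4<\infty.
\end{equation}
The matrix $F$ may be deterministic. Let $\tr$ denote the trace divided by the dimension. We subtract from every term its normalised trace, and so \emph{assume from now on that all terms are traceless}. For the original matrix, our results describe $H_n-(\tr H_n)I$.

For a matrix $H$ on $n$ sites, put $N=q^n$ and define
\begin{equation}
\mu_H=\frac1N\sum_\lambda\delta_{\lambda/\sqrt n},\qquad S(H)=\frac1N\sum_\lambda|\lambda|^2,
\end{equation}
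where the sums run over the eigenvalues with their algebraic multiplicities. The density of states of the chain is the random measure $\mu_n=\mu_{H_n}$, and we set $s_n=\E S(H_n)$.

For $|\tau|\le v$, let $\gamma_{v,\tau}$ be the law of a centred, possibly degenerate, complex Gaussian variable $G$ with $\E|G|^2=v$ and $\E G^2=\tau$. We say that $\mu_n\to\gamma_{v,\tau}$ in probability if the integral of every bounded continuous function converges in probability.

If $D$ is a set of bonds, $H^D$ denotes $H$ with those bonds deleted. It is a sum of independent commuting matrices $H^{(1)},\dots,H^{(p)}$, one for each remaining piece of the chain. Triangularising each piece shows that a uniformly chosen eigenvalue of $H^D$ is a sum of independent, uniformly chosen eigenvalues of the pieces. These have mean zero, so
\begin{equation}\label{add}
S(H^D)=\sum_{l=1}^pS(H^{(l)}).
\end{equation}

\section{Central limit theorem}\label{results}
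We begin with the basic ensemble, for which the argument is shortest.

\begin{theorem}[Convergence of the density of states]\label{thm1}
For the ensemble (\ref{basic}), the limit $v=\lim s_n/n$ exists and equals $\sup_ns_n/n$, and $\mu_n\to\gamma_{v,0}$ in probability.
\end{theorem}

We shall see in Section \ref{var} that $v>0$, so the limit has density $(\pi v)^{-1}\e^{-|z|^2/v}$.

The idea is to compare $H_n$ with a cut chain, to which the classical central limit theorem applies. We use test functions of two eigenvalues, so as to control the fluctuations of $\mu_n$ as well as its mean. For $\Psi:\C^2\to\mathbb R$ put
\begin{equation}
\Psi[H]=\iint\Psi(z,w)\,\di\mu_H(z)\,\di\mu_H(w).
\end{equation}
Call $\Psi$ \emph{admissible} if it is convex and $|\Psi(z,w)|\le C(1+|z|^2+|w|^2)$. The choice $\Psi=|z|^2$ gives $\Psi[H]=S(H)/n$. Constants $C$ may change from line to line, but never depend on $n$.

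The next two lemmas are proved in Appendices \ref{appA} and \ref{appB}.

\begin{lemma}[Moments]\label{moments}
Let $H$ be a sum of traceless site and bond terms on a chain, or on a subset of $\mathbb Z^d$, and let $Y$ be the sum of the squared operator norms of the terms. Then $N^{-1}\sum_\lambda|\lambda|^4\le CY^2$, where $C$ depends only on $d$.
\end{lemma}

In particular $S(H)\le CY$. By (\ref{mom}) we have $\E Y^2\le Cn^2$, so for admissible $\Psi$,
\begin{equation}\label{bounds}
s_n\le Cn,\qquad\E\,\Psi[H_n]^2\le C.
\end{equation}

\begin{lemma}[Subharmonicity]\label{sub}
For any $N\times N$ matrices $X,X'$ and any admissible $\Psi$, the function $t\mapsto\Psi[X+tX']$ is continuous and subharmonic on $\C$.
\end{lemma}

The third lemma turns a one-sided comparison into a limit theorem. It applies without change to the lattices of Section \ref{geo}, with $n$ the number of sites.

\begin{lemma}[Comparison with commuting pieces]\label{compare}
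Suppose that $\E S(H_n)/n\to v$. Suppose also that for every admissible $\Psi$ and every $\varepsilon>0$ there are deterministic sets of bonds $D=D_n$ such that, as $n\to\infty$:
\begin{itemize}
\item[(a)] every piece of $H_n^D$ eventually has at most $\varepsilon n$ sites;
\item[(b)] $\E S(H_n^D)/n\to v$ and $\E\tr(H_n^D)^2/n\to\tau$;
\item[(c)] $\E\Psi[H_n]\ge\E\Psi[H_n^D]-o(1)$.
\end{itemize}
Then $\mu_n\to\gamma_{v,\tau}$ in probability.
\end{lemma}

\begin{proof}
Let $\chi:\C^2\to\mathbb R$ be smooth and bounded, with bounded derivatives up to third order. For $M$ large, both functions
\[
\Psi_\pm(z,w)=M(|z|^2+|w|^2)\pm\chi(z,w)
\]
are admissible, and $\Psi_\pm[H]=2MS(H)/n\pm\chi[H]$. Fix a sign and $\varepsilon$, and take the corresponding sets $D$. By (b), the terms containing $M$ on the two sides of (c) have the same limit. Hence
\begin{equation}\label{onesided}
\pm\E\chi[H_n]\ge\pm\E\chi[H_n^D]-o(1).
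\end{equation}

Let the $l$th piece have $n_l$ sites. Sample its matrix, and let $Z_l\in\C^2$ consist of two of its eigenvalues, chosen independently and uniformly. The $Z_l$ are independent, and
\[
\E\chi[H_n^D]=\E\chi\Big(n^{-1/2}\sum_lZ_l\Big).
\]
Given the matrix, the two components of $Z_l$ are independent and have mean zero. Thus $Z_l$ is centred, and the real and imaginary parts of one component are uncorrelated with those of the other. By (b), the covariance of $n^{-1/2}\sum_lZ_l$ therefore converges to that of $(G,G')$, where $G$ and $G'$ are independent with law $\gamma_{v,\tau}$.

Lemma \ref{moments} gives $\E|Z_l|^3\le Cn_l^{3/2}$. Following Lindeberg, replace the $Z_l$ one at a time by Gaussian vectors with the same covariances. By Taylor's theorem and (a), the expectation of $\chi$ changes in total by at most
\[
Cn^{-3/2}\sum_ln_l^{3/2}\le C\sqrt\varepsilon,
\]
with $C$ independent of $\varepsilon$. Together with (\ref{onesided}) this gives
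\[
\liminf_{n\to\infty}\big(\pm\E\chi[H_n]\big)\ge\pm\E\chi(G,G')-C\sqrt\varepsilon.
\]
The sign and $\varepsilon$ were arbitrary, so $\E\chi[H_n]\to\E\chi(G,G')$.

Finally let $\psi$ be real, smooth and compactly supported on $\C$. The choices $\chi=\psi(z)$ and $\chi=\psi(z)\psi(w)$ show that the mean of $\int\psi\,\di\mu_n$ tends to $\E\psi(G)$ and that its variance tends to zero. Since $\gamma_{v,\tau}$ is a probability measure, the convergence in probability extends to bounded continuous $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $D$ be any set of bonds, and let $H(t)$ be $H_n$ with the bonds in $D$ multiplied by $t\in\C$. For $|t|=1$ the matrix $H(t)$ has the same law as $H_n$. By Lemma \ref{sub} and the sub-mean inequality,
\begin{equation}\label{phase}
\E\Psi[H_n]=\E\int_0^{2\pi}\Psi\big[H(\e^{\im\theta})\big]\frac{\di\theta}{2\pi}\ge\E\Psi[H(0)]=\E\Psi[H_n^D].
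\end{equation}
Take $\Psi=|z|^2$ and let $D$ be a single bond. Then (\ref{add}) gives $s_{n+m}\ge s_n+s_m$. By Fekete's lemma and (\ref{bounds}), $s_n/n$ converges to its supremum $v<\infty$.

Now fix $k>2/\varepsilon$, and let $D$ cut the chain into $k$ pieces whose lengths differ by at most one. Condition (a) of Lemma \ref{compare} is clear, and (c) is (\ref{phase}). Condition (b) holds with $\tau=0$, by (\ref{add}) and because $\E\tr(H_n^D)^2=0$.
\end{proof}

\subsection{Universality}\label{uni}
The inequality (\ref{phase}) uses the random phases in an essential way. They are absent for real couplings, for couplings with non-zero mean, and for Lindbladians. All of these can be treated under the following condition, which says that the probability of a weak bond is at least a power of its strength.

\begin{itemize}
\item[(W)] There are a bounded random matrix $\tilde B$ and constants $A,\beta>0$ such that
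\[
\mathbb P(t\tilde B\in U)\le At^{-\beta}\,\mathbb P(B\in U)
\]
for all $0<t\le1$ and all Borel sets $U$ of matrices.
\end{itemize}

The condition is preserved when traces are subtracted. As an example, let $B=\sum_{l=1}^pJ_lM_l$, where the $M_l$ are arbitrary fixed complex matrices and the real couplings $J_l$ have a joint density bounded below on some cube $(0,\delta)^p$. Taking the couplings of $\tilde B$ uniform on this cube gives (W) with $\beta=p$. This covers non-degenerate real or complex Gaussian couplings of any mean. It also covers $B=(1+\delta g)M$, for any fixed bond $M$, any $\delta>0$ and a standard real Gaussian $g$.

Traceless terms with disjoint supports have a traceless product. Hence $\E\tr H_n^2=\tau n+O(1)$, where
\begin{equation}\label{tau}
\tau=\E\tr\big(F_1^2+B_1^2+2F_1B_1+2F_2B_1+2B_1B_2\big).
\end{equation}

\begin{theorem}[Universal convergence of the density of states]\label{thm2}
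Let the ensemble (\ref{general}) satisfy (\ref{mom}) and (W). Then the limit $v=\lim s_n/n$ exists, $|\tau|\le v$, and $\mu_n\to\gamma_{v,\tau}$ in probability.
\end{theorem}

The replacement for (\ref{phase}) rests on two observations. Most bonds have little influence on the mean of $\Psi[H_n]$, because the bonds are independent. This says nothing directly about the event that a bond vanishes, which may have probability zero. Subharmonicity, however, carries an upper bound from weak bonds to absent ones, by way of the next lemma. Its proof is in Appendix \ref{appC}.

\begin{lemma}[Slit disc]\label{slit}
Let $f$ be continuous and subharmonic on $\C$, let $0<r\le\frac14$, and let $K,\eta\ge0$. If $f\le K$ on $|t|\le1$ and $f\le\eta$ on the real interval $[r,1]$, then $f(0)\le\eta+2K\sqrt r$.
\end{lemma}

\begin{lemma}[Cutting at a typical place]\label{cut}
Assume (\ref{mom}) and (W). Let $\Psi$ be admissible, and let $D_1,\dots,D_m$ be disjoint sets of $k$ bonds each. Then
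\begin{equation}
\frac1m\sum_{i=1}^m\E\Psi\big[H_n^{D_i}\big]\le\E\Psi[H_n]+Cm^{-1/(2\beta k+2)},
\end{equation}
where $C$ depends only on $k$, $\Psi$, the laws of $F$ and $B$, and the data in (W).
\end{lemma}

\begin{proof}
Let $g_i$ be the function of $(B_j)_{j\in D_i}$ obtained by averaging $\Psi[H_n]-\E\Psi[H_n]$ over all the other terms, and put $\varepsilon_i^2=\E g_i^2$. The spaces of centred square-integrable functions of $(B_j)_{j\in D_i}$, for $i=1,\dots,m$, are mutually orthogonal. The $g_i$ are the projections of $\Psi[H_n]$ onto these spaces. Bessel's inequality and (\ref{bounds}) give
\begin{equation}\label{bessel}
\sum_{i=1}^m\varepsilon_i^2\le\Var\Psi[H_n]\le C.
\end{equation}

For $t\in\C$, let $H_{n,i}(t)$ be $H_n$ with each $B_j$, $j\in D_i$, replaced by $t\tilde B_j$. Here the $\tilde B_j$ are copies of $\tilde B$, independent of each other and of everything else. Set
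\[
f_i(t)=\E\Psi[H_{n,i}(t)]-\E\Psi[H_n].
\]
By Lemmas \ref{moments} and \ref{sub} and dominated convergence, $f_i$ is continuous and subharmonic, and $f_i\le C$ on $|t|\le1$. Its value at the origin is $\E\Psi[H_n^{D_i}]-\E\Psi[H_n]$.

For real $t\in(0,1]$, the joint law of $(t\tilde B_j)_{j\in D_i}$ is at most $(At^{-\beta})^k$ times that of $(B_j)_{j\in D_i}$, by (W). The Cauchy--Schwarz inequality therefore gives
\[
|f_i(t)|=\big|\E g_i\big((t\tilde B_j)_{j\in D_i}\big)\big|\le(At^{-\beta})^{k/2}\varepsilon_i.
\]
Lemma \ref{slit} now shows that $f_i(0)\le(Ar^{-\beta})^{k/2}\varepsilon_i+C\sqrt r$ for every $0<r\le\frac14$. Averaging over $i$ and using (\ref{bessel}),
\[
\frac1m\sum_{i=1}^mf_i(0)\le Cr^{-\beta k/2}m^{-1/2}+C\sqrt r.
\]
The choice $r=\frac14m^{-1/(\beta k+1)}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Lemma \ref{cut} does not let us prescribe where the chain is cut, so Fekete's lemma is not available. We apply it three times instead. Bond $j$ is identified with the integer $j$.

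\emph{One cut.} Take $\Psi=|z|^2$ and $D_i=\{i\}$ for $1\le i\le n-1$. By (\ref{add}), there is $c>0$ such that
\begin{equation}\label{avg}
s_n\ge\frac2{n-1}\sum_{i=1}^{n-1}s_i-Cn^{1-c}.
\end{equation}
Introduce the bounded sequence $u_n=\frac2{n(n+1)}\sum_{i=1}^ns_i$. Then (\ref{avg}) reads $s_n/n\ge u_{n-1}-Cn^{-c}$, and so
\[
u_n-u_{n-1}=\frac2{n+1}\Big(\frac{s_n}n-u_{n-1}\Big)\ge-Cn^{-1-c}.
\]
The right side is summable, so $u_n$ converges to some $v\ge0$. It follows that $\liminf s_n/n\ge v$. Consequently, as $m\to\infty$,
\begin{equation}\label{lower}
s_j\ge vj-o(m)\qquad\text{uniformly for }1\le j\le4m.
\end{equation}

\emph{Two cuts.} Since $u_n\to v$, we have
\[
\sum_{3m<j\le4m}s_j=(v+o(1))\sum_{3m<j\le4m}j.
\]
Hence there is $n\in(3m,4m]$ with $s_n\le vn+o(m)$. In the chain of this length take $D_i=\{i,i+m\}$ for $1\le i\le m$. Each $D_i$ cuts out a piece of exactly $m$ sites. Lemma \ref{cut}, with $\Psi=|z|^2$, gives an $i$ for which
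\[
s_i+s_m+s_{n-m-i}\le s_n+o(m)\le vn+o(m).
\]
Applying (\ref{lower}) to the first and third terms leaves $s_m\le vm+o(m)$. Thus $s_m/m\to v$. The inequality $|\tau|\le v$ follows from $|\tr H^2|\le S(H)$.

\emph{Many cuts.} Fix an admissible $\Psi$ and an integer $k>2/\varepsilon$. Put $m=\lfloor(n-1)/k\rfloor$ and
\[
D_i=\{i,i+m,\dots,i+(k-1)m\},\qquad1\le i\le m.
\]
These sets are disjoint, so by Lemma \ref{cut} we can choose $i=i(n)$ for which $D=D_i$ satisfies condition (c) of Lemma \ref{compare}. There are $k+1$ pieces, each of length $n_l\le m+k$, which gives (a). Since $k$ is fixed,
\[
\E S(H_n^D)=\sum_ls_{n_l}=vn+o(n),\qquad\E\tr(H_n^D)^2=\tau n+O(1).
\]
This is (b), and Lemma \ref{compare} proves the theorem.
\end{proof}

\subsection{Lattices in higher dimensions}\label{geo}
When the bonds have random phases, the chain can be replaced by a cube $\{1,\dots,L\}^d$ with free boundary and $n=L^d$ sites. Let
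\begin{equation}
H_{L,d}=\sum_xF_x+\sum_eB_e,
\end{equation}
where $x$ runs over the sites and $e$ over the nearest-neighbour edges of the cube. The terms are independent and traceless and satisfy (\ref{mom}). The $F_x$ are copies of $F$, and the law of $B_e$ depends only on the direction of $e$.

\begin{theorem}[Convergence on lattices]\label{thm3}
Suppose that $\e^{\im\theta}B_e$ has the same law as $B_e$ for every $e$ and every real $\theta$. Then $L^{-d}\,\E S(H_{L,d})$ converges to its supremum $v$, and $\mu_{H_{L,d}}\to\gamma_{v,\tau}$ in probability, with $\tau=\E\tr F^2$.
\end{theorem}

\begin{proof}
The inequality (\ref{phase}) holds for every set of bonds, with the same proof. Write $S_L=\E S(H_{L,d})$. Cutting into cubes of side $\ell$ and leftover single sites gives $S_L\ge\lfloor L/\ell\rfloor^dS_\ell$. Hence $S_L/L^d$ converges to its supremum, which is finite by Lemma \ref{moments}.

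Now fix $k>1/\varepsilon$, and let $D$ cut the system into $k^d$ cubes of side $\lfloor L/k\rfloor$ and $O(L^{d-1})$ single sites. By (\ref{add}), $\E S(H_{L,d}^D)=vn+o(n)$. Every term of $\E\tr(H_{L,d}^D)^2$ that contains a bond vanishes by phase invariance, so this expectation equals $n\,\E\tr F^2$. Lemma \ref{compare} applies.
\end{proof}

\subsection{Lindbladians and Markov generators}\label{lind}
Consider the Lindbladian
\begin{equation}\label{lindblad}
\mathcal L_n(\rho)=\sum_{j=1}^{n-1}\Big(-\im[h_j,\rho]+V_j\rho V_j^\dagger-\tfrac12V_j^\dagger V_j\rho-\tfrac12\rho V_j^\dagger V_j\Big).
\end{equation}
Here $h_j$ and $V_j$ act on qubits $j$ and $j+1$. They are independent $4\times4$ matrices, drawn respectively from the Gaussian Unitary and complex Ginibre ensembles with any fixed positive variances.

\begin{corollary}[Density of states of a local Lindbladian]
The empirical distribution of the $4^n$ eigenvalues of $(\mathcal L_n-\tr\mathcal L_n)/\sqrt n$ converges in probability to a deterministic centred Gaussian measure on $\C$. Under this measure the real and imaginary parts are independent.
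\end{corollary}

\begin{proof}
The operators on $n$ qubits form the space $(\C^4)^{\otimes n}$, on which $\mathcal L_n$ has the form (\ref{general}) with $q=4$ and $F=0$. Write the bond as $B(h,V)$. It satisfies (\ref{mom}), and $tB(h,V)=B(th,\sqrt t\,V)$ for $t>0$.

Let $\tilde h$ and $\tilde V$ be independent and uniform on the unit balls of their spaces, which have real dimensions $16$ and $32$. For $t\le1$ the pair $(t\tilde h,\sqrt t\,\tilde V)$ has density at most $Ct^{-32}$. It is supported in the product of these balls, where the Gaussian density is bounded below. So (W) holds with $\tilde B=B(\tilde h,\tilde V)$, and Theorem \ref{thm2} applies.

As $\mathcal L_n$ preserves Hermiticity, its spectrum is symmetric under complex conjugation. Hence $\tau$ is real, and the real and imaginary parts of the limiting Gaussian are uncorrelated.
\end{proof}

Theorem \ref{thm2} applies in the same way to classical Markov generators. An example is the exclusion process on a segment with closed ends, whose left and right hopping rates are independent copies of two bounded random variables with densities bounded below near zero.

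\section{The limiting variance}\label{var}
We return to the ensemble (\ref{basic}), for which $\E\tr(H_n^\dagger H_n)/n\to1$. The Hermitian and anti-Hermitian parts of $H_n/\sqrt n$ are independent chains of the kind studied in \cite{KLW}, each of limiting variance $\frac12$. Their commutator has normalised Hilbert--Schmidt norm of order $n^{-1/2}$. If they could be treated as commuting, the limit in Theorem \ref{thm1} would be $\gamma_{1,0}$. This is not the case.

\begin{theorem}[Bounds on the variance]\label{thm4}
For the ensemble (\ref{basic}),
\begin{equation}
\frac16\le v\le\frac13+\frac19\left(\frac{\Gamma(13/2)}{\Gamma(6)}\right)^2<0.973.
\end{equation}
\end{theorem}

\begin{proof}
Each coupling is separately invariant under a change of phase, so the argument for (\ref{phase}) allows any collection of couplings to be set to zero. Keep only the $\alpha_{a,a,j}$ with $j$ odd. The corresponding Pauli products commute, so the resulting matrix is normal and $S$ is the sum of the squared moduli of its couplings. Hence $s_n\ge\frac13\lfloor n/2\rfloor$, and $v\ge\frac16$.

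For the upper bound we use Schur's inequality, $S(H)\le\tr(X^\dagger X)$ for every $X$ similar to $H$. Let $n$ be odd, so that every even site lies on two bonds and every bond has one even end. At each even site $j$, expand in the orthonormal basis consisting of $\sigma_j^{(3)}$ and
\[
\sigma_j^{(\pm)}=\big(\sigma_j^{(1)}\pm\im\sigma_j^{(2)}\big)/\sqrt2.
\]
The new coefficients are again independent complex Gaussians with the same law. Let $P_j$, $Q_j$ and $R_j$ be the sums of the squared moduli of the six coefficients multiplying $\sigma_j^{(+)}$, $\sigma_j^{(-)}$ and $\sigma_j^{(3)}$, respectively. They are independent, and each is $\frac19$ times a Gamma variable of shape $6$.

For real $\theta_j$, conjugation by $\exp\big(\frac12\sum_{j\text{ even}}\theta_j\sigma_j^{(3)}\big)$ multiplies $\sigma_j^{(\pm)}$ by $\e^{\pm\theta_j}$. Therefore
\[
S(H_n)\le\sum_{j\text{ even}}\big(\e^{2\theta_j}P_j+\e^{-2\theta_j}Q_j+R_j\big).
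\]
With $\e^{2\theta_j}=\sqrt{Q_j/P_j}$ the summand becomes $2\sqrt{P_jQ_j}+R_j$, whose mean is $\frac29\big(\Gamma(13/2)/\Gamma(6)\big)^2+\frac23$. There are $(n-1)/2$ summands, and the bound follows.
\end{proof}

\section{Discussion and open questions}\label{dis}
\subsection{Boundary conditions}
A single bond can change the limit, as in the one-particle model of Hatano and Nelson \cite{HN}. Let $[x\to y]$ be the operator that moves an excitation from qubit $x$ to qubit $y$, namely $|0\rangle\langle1|$ on $x$ times $|1\rangle\langle0|$ on $y$. The sum of these operators along a directed path is nilpotent. Their sum around a directed cycle of length $\ell\ge3$ commutes with its adjoint, and so has $S=\ell/4$.

Now take $\sum_jJ_j[j\to j+1]$ with independent standard complex Gaussian $J_j$. With free ends all its eigenvalues vanish. On a ring, a product of diagonal one-qubit similarities makes every coupling equal to an $n$th root of $\prod_jJ_j$. Then $S/n$ tends in probability to $\frac14\exp\big(\E\log|J_1|^2\big)>0$. Theorem \ref{thm2} therefore cannot hold on rings with the same value of $v$. We do not know whether the limit on a ring is always Gaussian, or whether the ring and the open chain agree for the ensemble (\ref{basic}).

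\subsection{The role of randomness}
Some condition such as (W) is necessary. Give each site $j$ three qubits $a_j,b_j,c_j$, and take the deterministic terms
\begin{align*}
F_j&=[a_j\to c_j]+[c_j\to a_j],\\
B_j&=[a_j\to b_{j+1}]+[b_j\to a_{j+1}]+[c_{j+1}\to c_j]-[a_j\to c_j]-[c_{j+1}\to a_{j+1}].
\end{align*}
All the moves within a site cancel, except for $[a_n\to c_n]$ and $[c_1\to a_1]$. For even $n$ the remaining moves form one directed path, so $\mu_n=\delta_0$. For odd $n\ge3$ they form a path and a disjoint cycle of length $2n$, so $S(H_n)=n/2$. The fourth moments of $\mu_n$ are bounded by Lemma \ref{moments}, and hence $\mu_n$ does not converge.

It remains open whether Theorem \ref{thm2} holds for continuous disorder that is bounded away from zero.

\subsection{Further questions}
In dimension $d\ge2$ our result needs random phases. Lemma \ref{cut} does not help there, because a cut contains $k\sim L^{d-1}$ bonds and the exponent in that lemma decreases with $k$. Models with all-to-all interactions, such as the non-Hermitian Sachdev--Ye--Kitaev model \cite{GSV}, also lie outside the method.

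We have no closed formula for $v$ and no rate of convergence. Theorem \ref{thm2} also allows the limit to be supported on a line or a point, as happens for Hermitian and for nilpotent chains. It would be useful to have a criterion for the strict inequality $v>|\tau|$, in particular for the Lindbladians (\ref{lindblad}).

\section*{Appendices}
\appendix
\section{Moments of the eigenvalues}\label{appA}
We prove Lemma \ref{moments}. Weyl's inequality \cite{Weyl} states that, for any matrix and any $p>0$, the sum of the $p$th powers of the moduli of the eigenvalues is at most the corresponding sum for the singular values. It therefore suffices to bound the norm $\|H\|_4=\big(\tr(H^\dagger H)^2\big)^{1/4}$.

As in \cite{KLW}, sort the terms into groups with disjoint supports. The site terms form one group, and the bonds in each direction form two more, according to parity. Splitting every term into its Hermitian and anti-Hermitian parts writes $H$ as a sum of $2(2d+1)$ matrices of the form $X$ or $\im X$. Here $X=\sum_jx_j$, and the $x_j$ are Hermitian and traceless, have disjoint supports, and satisfy $\sum_j\|x_j\|^2\le Y$. Under $\tr$ they are independent centred random variables, so
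\[
\tr X^4=\sum_j\tr x_j^4+3\sum_{j\ne l}\tr x_j^2\,\tr x_l^2\le3Y^2.
\]
The triangle inequality gives $\|H\|_4^4\le48(2d+1)^4Y^2$, as required.

\section{Subharmonicity}\label{appB}
We prove Lemma \ref{sub}. The eigenvalues of $X+tX'$, as an unordered list, depend continuously on $t$. Hence $\Psi[X+tX']$ is continuous.

Outside a discrete set of values of $t$, the eigenvalues can be labelled locally by holomorphic functions $\lambda_1(t),\dots,\lambda_N(t)$ \cite[Chapter II, \S1]{Kato}. On a small disc where this is possible, the value of $(\lambda_i,\lambda_j)$ at the centre equals its mean over the boundary circle. Jensen's inequality then gives the sub-mean inequality for $\Psi(\lambda_i/\sqrt n,\lambda_j/\sqrt n)$, and we sum over $i$ and $j$.

Finally, a continuous function that is subharmonic off a discrete set is subharmonic everywhere \cite[\S3.6]{Ransford}.

\section{The slit disc}\label{appC}
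We prove Lemma \ref{slit}, which is a case of the two-constants theorem. The map $\zeta\mapsto r-\zeta^2/2$ sends the half-disc $\{|\zeta|\le1,\ \operatorname{Re}\zeta\ge0\}$ into the unit disc. It sends the vertical diameter into $[r,1]$, and the point $\sqrt{2r}$ to $0$. The function
\[
h(\zeta)=\frac2\pi\arg\frac{1+\im\zeta}{1-\im\zeta}
\]
is bounded and harmonic inside the half-disc. Away from the two corners, its boundary values are $0$ on the diameter and $1$ on the arc.

The subharmonic function $f(r-\zeta^2/2)-\eta-Kh(\zeta)$ is thus bounded above, and is non-positive on the boundary except possibly at two points. By the extended maximum principle \cite[\S3.6]{Ransford} it is non-positive inside. At $\zeta=\sqrt{2r}$ this gives
\[
f(0)\le\eta+\frac{4K}\pi\arctan\sqrt{2r}\le\eta+2K\sqrt r.
\]

\end{document}
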